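\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\G}{{\rm G}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem*{Mtheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Stable Yang--Mills connections on homogeneous spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

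\begin{document}

\begin{abstract}
We prove the Yang--Mills version of the Lawson--Simons conjecture for homogeneous metrics, and find that the optimal pinching constant for homogeneous spheres is $1/5$. More precisely, among homogeneous spheres of dimension at least five, (a) those with pinching greater than $1/5$ carry no non-flat stable Yang--Mills connection, (b) exactly two with pinching $1/5$ do, and (c) the Einstein ones that do are exactly Jensen's. We also determine how far the Hopf fibres must be shrunk for stable connections to appear. The answer is exact for the complex and octonionic fibrations, and exact up to a bounded error for the quaternionic ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the second variation of the Yang--Mills energy on spheres of dimension at least five. We ask how far from round the metric has to be before a non-flat critical point can be stable.

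\subsection*{Yang--Mills instability}

Let $(M,g)$ be a closed Riemannian manifold, $\G$ a compact Lie group and $A$ a connection on a principal $\G$-bundle over $M$. The connection is Yang--Mills if it is a critical point of
\begin{equation}\label{eq:Energy}
\cE(A)=\int_M |F_A|^2 ,
\end{equation}
and it is \emph{stable} if in addition the second variation of $\cE$ at $A$ is non-negative. The manifold is \emph{Yang--Mills unstable} if, for every group and every bundle, all stable Yang--Mills connections are flat. We call $g$ \emph{$\delta$-pinched} if, after scaling, its sectional curvatures lie in $[\delta,1]$.

The subject starts with minimal submanifolds. In 1973 Lawson and Simons \cite{LS} showed that the round sphere contains no stable currents of intermediate dimension, by summing the second variation over the conformal vector fields. They conjectured that this remains true for simply connected manifolds which are $\delta$-pinched with $\delta>1/4$. A few years later Simons used the same vector fields to show that the round $S^n$ is Yang--Mills unstable for $n\geq5$, see \cite{BLS,BL}. The gauge theoretic version of the conjecture is the following.

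\begin{conjecture*}
A closed simply connected manifold of dimension $n\geq5$ which is $\delta$-pinched for some $\delta>1/4$ is Yang--Mills unstable.
\end{conjecture*}

Kobayashi, Ohnita and Takeuchi \cite{KOT} extended Simons' theorem to a class of convex hypersurfaces and to the symmetric spaces $\mathbb{OP}^2$ and ${\rm E}_6/{\rm F}_4$. Ohnita and Pan \cite{OP} then proved the conjecture with $1/4$ replaced by a constant $\delta(n)<1$, and the problem was taken up again by Han and Wen \cite{HW}. As far as we know, all the constants obtained are far above $1/4$, and the conjecture was open even for homogeneous metrics.

\subsection*{Summary of the main results}

We settle the homogeneous case, with the best possible constant.

\begin{Mtheorem}
Let $g$ be a homogeneous metric on $S^n$, with $n\geq5$.
\begin{enumerate}
\item[(a)] If $g$ is $\delta$-pinched for some $\delta>1/5$, then it is Yang--Mills unstable. In particular, the conjecture holds for all homogeneous manifolds.
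\item[(b)] Up to scaling and isometry, exactly two such spheres are $1/5$-pinched and not Yang--Mills unstable. They are the distance spheres of radius $\pi/4$ in $\mathbb{CP}^3$ and $\mathbb{HP}^2$. Both carry stable $\SU(2)$ Yang--Mills connections of arbitrarily large energy.
\item[(c)] If $g$ is Einstein, then it carries a non-flat stable Yang--Mills connection if and only if it is one of Jensen's metrics on $S^{4k+3}$.
\end{enumerate}
\end{Mtheorem}

Here the projective spaces have sectional curvatures in $[1,4]$. Part (a) places no symmetry assumption on the connection. Part (b) shows that no pinching theorem, homogeneous or not, can reach $1/5$ on $S^5$ or $S^7$. By part (c), Simons' theorem does not extend to Einstein metrics on spheres. We do not prove the conjecture for inhomogeneous metrics, where it remains open.

\subsection*{Outline of the proof}

A non-round homogeneous sphere is obtained from a Hopf fibration $S^q\to S^n\to B$, with $q\in\{1,3,7\}$, by dividing the round metric in the $q$ vertical directions by constants $s_1,\dots,s_q>0$. These are all equal unless $q=3$, and when they are equal we denote them by $s$. We write $g_s$ for the resulting metric.

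The conformal vector fields of the round sphere do not give the sharp result for $g_s$. We therefore split them into horizontal and vertical parts and weight the two parts independently. In Section \ref{sec:Trace} we sum the second variation over these fields and obtain an explicit quadratic form in the curvature. It contains a term coupling the horizontal and vertical components of $F_A$, and the weights are chosen to control this term. On $S^{15}$ we also use the conformal fields of the base. This leads to the following result, proved in Section \ref{sec:Instability}.

\begin{theorem*}
For $n\geq5$, the sphere $(S^n,g_s)$ is Yang--Mills unstable in each of these cases:
\begin{enumerate}
\item $q=1$ and $s<n-3$.
\item $q=3$, $n=4k+3$, and the $s_v$ are equal, with $s<2$ or $s\leq4\sqrt k-6$.
\item $q=3$ and all $s_v\in[4/5,2]$, unless $n=7$ and $s_1=s_2=s_3=2$.
\item $q=7$ and $s$ is arbitrary.
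\end{enumerate}
\end{theorem*}

Section \ref{sec:Stable} goes in the opposite direction. An instanton on $B$ minimizes energy because of the Chern--Weil formula. On $S^n$ the calibrating form is no longer closed, but the resulting error only involves derivatives along the fibres, and it can be absorbed once the fibres are short. For the quaternionic fibrations in high dimensions there is a better example, a homogeneous $\SU(2)$-connection which is not pulled back from $B$.

\begin{theorem*}
For $n\geq5$, the sphere $(S^n,g_s)$ carries a non-flat stable Yang--Mills connection in each of these cases:
\begin{enumerate}
\item $q=1$ and $s\geq n-3$.
\item $q=3$, all $s_v\geq2$, and $s_1+s_2+s_3\geq n-1$.
\item $q=3$, $n=4k+3$, and the $s_v$ are equal, with $s\geq4\sqrt k$.
\end{enumerate}
\end{theorem*}

The three fibrations thus behave quite differently. Stable connections appear exactly at $s=n-3$ in the complex case, at $s=2\sqrt n+O(1)$ in the quaternionic case, and never in the octonionic case. For $S^7\to S^4$ they appear exactly at $s=2$. For $k\geq2$ and equal $s_v$, an interval of length at most $6$ is left undecided.

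The closest earlier work that we know of is that of Torralbo and Urbano \cite{TU}, who studied when a Berger sphere contains stable minimal submanifolds. The pinching of homogeneous spheres is studied in \cite{VZ}. Instantons on manifolds with real Killing spinors are Yang--Mills \cite{HN}, but they need not be local minima of the energy \cite{BO}. The deformation theory of Hopf pullbacks on the round $S^7$ was worked out by Waldron \cite{Waldron}. The ansatz for our homogeneous $\SU(2)$-connection is the one used by Clarke and Oliveira \cite{CO} on $3$-Sasakian $7$-manifolds.

\section{Prerequisites from Yang--Mills theory}

\subsection{The second variation}

Fix an invariant inner product on the Lie algebra of $\G$. For a $1$-form $a$ with values in the adjoint bundle we have $F_{A+a}=F+d_Aa+\frac12[a\wedge a]$, where $F=F_A$. Half the second variation of \eqref{eq:Energy} is therefore
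\begin{equation}\label{eq:Q}
Q(a)=\int_M|d_Aa|^2+\langle F,[a\wedge a]\rangle .
\end{equation}
If $A$ is Yang--Mills, gauge invariance gives $Q(a+d_A\zeta)=Q(a)$ for every section $\zeta$ of the adjoint bundle.

\subsection{Variations by diffeomorphisms}

Let $\gamma$ be the inverse of the metric and $\mu$ its volume density. For symmetric contravariant $2$-tensors we define the symmetric bilinear form
$$\Phi(\gamma_1,\gamma_2)=\tfrac12\,\gamma_1^{ik}\gamma_2^{jl}\langle F_{ij},F_{kl}\rangle,$$
so that $|F|^2=\Phi(\gamma,\gamma)$. The next formula is standard, compare \cite{BL}.

\begin{lemma}\label{lem:Inner}
Let $A$ be Yang--Mills, let $V$ be a vector field, and denote the Lie derivative along $V$ by a prime. Then
\begin{equation}\label{eq:Inner}
2Q(\iota_VF)=\int_M\Phi(\gamma,\gamma)\mu''+4\Phi(\gamma',\gamma)\mu'+2\big(\Phi(\gamma'',\gamma)+\Phi(\gamma',\gamma')\big)\mu .
\end{equation}
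\end{lemma}
\begin{proof}
Let $\psi_t$ be the flow of $V$, and let $A_t$ be the pullback of $A$ by the horizontal lift of $\psi_t$. Its initial velocity is $\iota_VF$. As $A$ is critical, the second derivative of $\cE(A_t)$ at $t=0$ is $2Q(\iota_VF)$. On the other hand, $\cE(A_t)$ is the energy of $A$ for the metric $\psi_{-t}^*g$, and differentiating this twice gives the right hand side.
\end{proof}

\section{Squashed spheres}

\subsection*{Preparation from the Hopf fibrations}

Let $S^n$ be the unit sphere with one of its Hopf fibrations $\pi:S^n\to B$. This is a Riemannian submersion with totally geodesic fibres $S^q$. We denote the horizontal distribution by $H$ and its rank by $\ell=n-q$. As $n\geq5$, we have $\ell\geq4$. Unless stated otherwise, $\nabla$ and all norms now refer to the round metric, which we also use to identify $2$-tensors with endomorphisms. The inverse of the round metric is $\gamma_H+\gamma_V$, the sum of the horizontal and vertical projections.

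If $q=1$, let $I_1$ be the complex structure of $\mathbb{R}^{n+1}$. If $q=3$, let $I_1,I_2,I_3=I_1I_2$ be its quaternionic structure. In both cases the fields $\xi_v(p)=I_vp$ form a vertical orthonormal frame, with dual forms $\eta_v$. Writing $\omega_v$ for the horizontal part of $\langle I_v\cdot,\cdot\rangle$, we have
\begin{equation}\label{eq:Structure}
d\eta_1=2\omega_1\quad(q=1),\qquad\qquad d\eta_1=2\omega_1+2\eta_2\wedge\eta_3\ \text{ and cyclically}\quad(q=3).
\end{equation}
If $q=7$, we let $\xi_v$ be a local vertical orthonormal frame, and define $I_v$ on $H$ by $I_vY=\gamma_H\nabla_Y\xi_v$. This formula also holds for $q=1,3$. Since mixed planes have curvature $1$, O'Neill's formulas \cite[Chapter 9]{Besse} show that in all cases the $I_v$ are anticommuting orthogonal complex structures on $H$.

For a horizontal vector $Y$ put
$$N_v(Y)=I_vY\otimes\xi_v+\xi_v\otimes I_vY,\qquad N(Y)=\sum_vN_v(Y).$$
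Abbreviating $\xi_v\otimes\xi_v$ to $\xi_v^2$, and using that the fibres are totally geodesic, we have
\begin{align}
N(Y)N_v(Y)&=N_v(Y)N(Y)=I_vY\otimes I_vY+|Y|^2\xi_v^2,\label{eq:NN}\\
\nabla_W\gamma_V&=-\nabla_W\gamma_H=N(\gamma_HW)\quad\text{for every vector }W.\label{eq:Projection}
\end{align}

\subsection*{The metrics}

The metric $g_s$ is the one whose inverse is
$$\gamma=\gamma_H+S,\qquad S=\sum_vs_v\xi_v^2,$$
where the $s_v$ are positive constants, all equal if $q=7$. Its volume density is a constant multiple of the round one. We discard this constant and always integrate against the round density $\mu$.

We use the following classification, for which we refer to Ziller \cite{Ziller}. Up to scaling and isometry, every homogeneous metric on a sphere is round or one of the $g_s$. The only non-round Einstein metrics among them are Jensen's \cite{Jensen}, with $q=3$, $n=4k+3$ and $s=2k+3$, and that of Bourguignon and Karcher \cite{BK}, with $q=7$ and $s=11/3$.

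For $p\in S^n$, let $\sigma_p$ be the linear map which is $+1$ on the span of the fibre through $p$ and $-1$ on its orthogonal complement. It preserves the fibration and, if $q=1,3$, each $\xi_v$. At $p$ it acts by $+1$ on vertical vectors and by $-1$ on horizontal ones. Hence a $\sigma_p$-invariant $2$-tensor has no mixed component at $p$.

Finally, we split the curvature of a connection into
$$P=F|_H,\qquad E_v=\sqrt{s_v}\,(\iota_{\xi_v}F)|_H,\qquad B_{uv}=\sqrt{s_us_v}\,F(\xi_u,\xi_v),$$
so that $|F|^2_{g_s}=|P|^2+\sum_v|E_v|^2+\sum_{u<v}|B_{uv}|^2$. The horizontal $2$-forms $\langle I_uI_v\cdot,\cdot\rangle$, with $u<v$, have squared norm $\ell/2$. They are mutually orthogonal, because a product of two or four distinct $I_v$ is traceless. We let $P_{uv}$ be the component of $P$ along the corresponding unit $2$-form. For an orthonormal basis $h_i$ of $H$ this means that
\begin{equation}\label{eq:Puv}
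\sum_iP(I_uh_i,I_vh_i)=\sqrt{2\ell}\,P_{uv}.
\end{equation}

\section{Trace formulas}\label{sec:Trace}

We shall apply Lemma \ref{lem:Inner} to vector fields $V$ depending linearly on a vector $z$ in a Euclidean space. For an expression which is quadratic in $z$, we denote by $\Tr$ its sum over an orthonormal basis. Our aim is to prove inequalities of the form
\begin{equation}\label{eq:Trace}
2\Tr Q(\iota_VF)\leq\int c_H|P|^2+\sum_vc_v|E_v|^2+\sum_{u<v}\big(c_{uv}|B_{uv}|^2+d_{uv}\langle P_{uv},B_{uv}\rangle\big),
\end{equation}
valid for all Yang--Mills connections on $(S^n,g_s)$. We use throughout that a symmetric contravariant $2$-tensor $T$ has Lie derivative
\begin{equation}\label{eq:Lie}
T'=\nabla_VT-UT-TU^t,\qquad\text{where }U=\nabla V.
\end{equation}
The mixed part of $\gamma'$ is dealt with by the following lemma.

\begin{lemma}\label{lem:Mixed}
Suppose that $\gamma_HV=\alpha Y$, where $\alpha$ is a constant and $Y$ is a horizontal field, linear in $z$, with $\Tr Y\otimes Y=\gamma_H$. Let $M=\sum_vm_vN_v(Y)$, for constants $m_v$ which are equal if $q=7$. Then $\Tr M'$ has no mixed component, and the unmixed part of $\Tr\nabla_VM$ is
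\begin{equation}\label{eq:NablaM}
2\alpha\sum_vm_v(\gamma_H-\ell\xi_v^2).
\end{equation}
Moreover, if $\nu_v=m_v/\sqrt{s_v}$ and at most $q'$ of the $m_v$ are non-zero, then
\begin{equation}\label{eq:PhiM}
\Tr\Phi(M,M)\leq2\sqrt{2\ell}\sum_{u<v}\nu_u\nu_v\langle P_{uv},B_{uv}\rangle+(q'-2)\sum_v\nu_v^2|E_v|^2 .
\end{equation}
Here we assume that each $\sigma_p$ acts on the pairs $(V,Y)$ through an orthogonal transformation of $z$, as it does in both families below.
\end{lemma}
\begin{proof}
The tensor $\Tr M'$ is invariant under each $\sigma_p$, which gives the first claim. Write $N=N(Y)$. Differentiating $\gamma_HM\gamma_H=0$ and $\gamma_VM\gamma_V=0$ with the help of \eqref{eq:Projection}, we find
$$\gamma_H(\nabla_VM)\gamma_H=\alpha(NM\gamma_H+\gamma_HMN),\qquad\gamma_V(\nabla_VM)\gamma_V=-\alpha(NM\gamma_V+\gamma_VMN).$$
Together with \eqref{eq:NN} this gives \eqref{eq:NablaM}.

From the definition of $\Phi$,
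$$\Tr\Phi(M,M)=\sum_{u,v,i}m_um_v\Big(\langle F(I_uh_i,I_vh_i),F(\xi_u,\xi_v)\rangle+\langle F(I_uh_i,\xi_v),F(\xi_u,I_vh_i)\rangle\Big).$$
By \eqref{eq:Puv}, the first terms add up to the first sum in \eqref{eq:PhiM}. The second terms add up to $-\sum_{u,v}\nu_u\nu_v\langle E_v\circ I_u,E_u\circ I_v\rangle$. For $u\neq v$, composing both entries with $I_uI_v$ shows that $\langle E_v\circ I_u,E_u\circ I_v\rangle=-\langle E_v\circ I_v,E_u\circ I_u\rangle$. So the second terms give
$$\Big|\sum_v\nu_vE_v\circ I_v\Big|^2-2\sum_v\nu_v^2|E_v|^2,$$
and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

\subsection*{Linear functions}

For $z\in\mathbb{R}^{n+1}$ let $x(p)=\langle z,p\rangle$. We split its gradient as $\nabla x=X+Z$, with $X$ horizontal and $Z=\sum_vy_v\xi_v$ vertical. Computing at $p$ in the basis $p,h_i,\xi_v$ gives
$$\Tr x^2=1,\qquad\Tr X\otimes X=\gamma_H,\qquad\Tr y_uy_v=\delta_{uv},$$
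while $xX$, $xy_v$ and $y_vX$ have zero trace.

\begin{proposition}\label{prop:Linear}
Let $\alpha,\beta\in\mathbb{R}$ and $V=\alpha X+\beta Z$. Put
\begin{gather*}
\kappa=\alpha\ell+\beta q,\qquad m_v=\alpha(s_v-2)+\beta,\qquad\nu_v=\frac{m_v}{\sqrt{s_v}},\\
r_v=\frac{2}{s_v}\Big(\beta^2\sum_u(s_u-s_v)-(2\alpha-\beta)\ell m_v\Big),
\end{gather*}
and suppose that at most $q'$ of the $m_v$ are non-zero. Then \eqref{eq:Trace} holds with
\begin{align*}
c_H&=4\alpha^2\Big(\sum_v(s_v-1)-(n-4)\Big),\\
c_v&=2(\alpha+\beta)(2\alpha+2\beta-\kappa)+2\alpha\sum_um_u+r_v+2(q'-2)\nu_v^2,\\
c_{uv}&=4\beta(4\beta-\kappa)+r_u+r_v-2\beta^2\frac{(s_u-s_v)^2}{s_us_v},\\
d_{uv}&=4\sqrt{2\ell}\,\nu_u\nu_v .
\end{align*}
\end{proposition}
\begin{proof}
We begin with the first Lie derivatives. Write $N=N(X)$, and let $I_Z=\sum_vy_vI_v$ act on $H$ and vanish on vertical vectors. The Hessian of $x$ is $-x$ times the metric, so \eqref{eq:Projection} gives
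$$\nabla X=-x\gamma_H-I_Z+N\gamma_H,\qquad\nabla Z=-x\gamma_V+I_Z-N\gamma_H .$$
Hence
$$U=-x(\alpha\gamma_H+\beta\gamma_V)+(\alpha-\beta)(N\gamma_H-I_Z),$$
and \eqref{eq:Lie} yields
\begin{equation}\label{eq:First}
\begin{gathered}
\mu'=-\kappa x\mu,\qquad\gamma_H'=2\alpha x\gamma_H-(2\alpha-\beta)N,\\
S'=2\beta xS+\alpha\sum_vs_vN_v(X)+\beta R,
\end{gathered}
\end{equation}
where $R=\nabla_ZS$. If the $s_v$ are equal, then $R=0$. If $q=3$, then $\nabla_Z\xi_u=\sum\epsilon_{uvw}y_v\xi_w$, and so
$$R=\sum(s_u-s_w)\,y_v\,(\xi_u\otimes\xi_w+\xi_w\otimes\xi_u),$$
summed over the cyclic permutations $(u,v,w)$ of $(1,2,3)$. In all cases,
$$\gamma'=2x\Delta+M+\beta R,\qquad\text{with }\Delta=\alpha\gamma_H+\beta S\text{ and }M=\sum_vm_vN_v(X).$$

Next we take the traces of the second derivatives. As $\Tr x'=\Tr(\alpha|X|^2+\beta|Z|^2)=\kappa$, Equation \eqref{eq:First} gives
$$\Tr\mu''=0,\qquad\Tr(2x\Delta)'=2\kappa\Delta+4(\alpha^2\gamma_H+\beta^2S).$$
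By \eqref{eq:NN} we have $\Tr UM=(\alpha-\beta)\ell\sum_vm_v\xi_v^2$, so Lemma \ref{lem:Mixed} gives
$$\Tr M'=2\alpha\sum_vm_v\gamma_H-2(2\alpha-\beta)\ell\sum_vm_v\xi_v^2 .$$
For $q=3$ we have $y_v'=-\beta xy_v$ and $\xi_u'=\alpha I_uX+\beta x\xi_u+\beta\sum\epsilon_{uvw}y_v\xi_w$. It follows that
$$\Tr R'=2\beta\sum_{u,v}(s_u-s_v)\xi_v^2,\qquad\Tr\Phi(R,R)=-\sum_{u<v}\frac{(s_u-s_v)^2}{s_us_v}|B_{uv}|^2,$$
and these two formulas hold trivially for $q=1,7$.

Let $e_i$ run through the frame $h_1,\dots,h_\ell,\xi_1,\dots,\xi_q$. To a horizontal $e_i$ we attach the numbers $(w_i,\lambda_i,\rho_i)=(1,\alpha,2\alpha\sum_um_u)$, and to $e_i=\xi_v$ the numbers $(s_v,\beta,r_v)$. We have shown that
$$\gamma=\sum_iw_ie_i^2,\qquad\Delta=\sum_i\lambda_iw_ie_i^2,\qquad\Tr\gamma''=\sum_i(2\kappa\lambda_i+4\lambda_i^2+\rho_i)w_ie_i^2 .$$
The trace of the integrand in \eqref{eq:Inner} is $\mu$ times
$$-8\kappa\Phi(\Delta,\gamma)+2\Phi(\Tr\gamma'',\gamma)+8\Phi(\Delta,\Delta)+2\beta^2\Tr\Phi(R,R)+2\Tr\Phi(M,M).$$
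The first three terms add up to
$$\sum_{i<j}\Big(2(\lambda_i+\lambda_j)(2\lambda_i+2\lambda_j-\kappa)+\rho_i+\rho_j\Big)w_iw_j|F(e_i,e_j)|^2 .$$
The fourth was computed above and the fifth is bounded by \eqref{eq:PhiM}. This gives the stated coefficients, once we note that $4\alpha-\kappa+\sum_um_u=\alpha\big(\sum_v(s_v-1)-(n-4)\big)$.
\end{proof}

\begin{example}
For the round metric and $\alpha=\beta=1$ we get $c_H=c_v=c_{uv}=-4(n-4)$ and $d_{uv}=0$. This is Simons' computation.
\end{example}

\subsection*{Functions on the base}

Now let $q=7$, so that $B$ is the sphere of radius $1/2$ in $\mathbb{R}^9$. For $z\in\mathbb{R}^9$ let $f(p)=\langle z,\pi(p)\rangle$ and $W=\nabla f$. Then $W$ is horizontal, $\Tr f^2=1/4$, $\Tr fW=0$ and $\Tr W\otimes W=\gamma_H$.

\begin{proposition}\label{prop:Base}
For $q=7$ and $V=W$, inequality \eqref{eq:Trace} holds with
$$c_H=-64,\qquad c_v=-48+\frac{104}s,\qquad c_{uv}=\frac{128}s,\qquad d_{uv}=\frac{64}s .$$
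\end{proposition}
\begin{proof}
Write $N=N(W)$. The Hessian $U$ of $f$ has horizontal part $-4f\gamma_H$ and no vertical part. Its mixed part is given by $\langle\nabla_hW,\xi_v\rangle=-\langle W,I_vh\rangle$. Thus $U=-4f\gamma_H+N$, and \eqref{eq:Lie} gives
$$\mu'=-32f\mu,\qquad\gamma_V'=0,\qquad\gamma'=\gamma_H'=8f\gamma_H-2N .$$
By Lemma \ref{lem:Mixed} and \eqref{eq:NN},
$$\Tr N'=(14\gamma_H-16\gamma_V)-2(7\gamma_H+8\gamma_V)=-32\gamma_V .$$
Hence $\Tr\mu''=0$ and $\Tr\gamma''=80\gamma_H+64\gamma_V$. The trace of the integrand in \eqref{eq:Inner} is then $\mu$ times
$$-96\,\Phi(\gamma_H,\gamma)+128\,\Phi(\gamma_V,\gamma)+32\,\Phi(\gamma_H,\gamma_H)+2\Tr\Phi(2N,2N).$$
Here $\Phi(\gamma_H,\gamma_H)=|P|^2$ and
$$\Phi(\gamma_H,\gamma)=|P|^2+\tfrac12\sum_v|E_v|^2,\qquad s\,\Phi(\gamma_V,\gamma)=\tfrac12\sum_v|E_v|^2+\sum_{u<v}|B_{uv}|^2 .$$
The last term is bounded by \eqref{eq:PhiM}, with $\nu_v^2=4/s$ and $q'=7$.
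\end{proof}

\section{Instability from the trace formulas}\label{sec:Instability}

Suppose that some non-negative combination of the inequalities \eqref{eq:Trace} has coefficients satisfying
\begin{equation}\label{eq:Criterion}
c_H<0,\qquad c_v<0,\qquad c_{uv}<0,\qquad d_{uv}^2<4c_Hc_{uv}.
\end{equation}
The $P_{uv}$ are components of $P$ along orthonormal forms, so the integrand is then a negative definite quadratic form in $F$. Every stable Yang--Mills connection must therefore be flat. When $q=1$, only the first two conditions are present.

\begin{theorem}\label{thm:Unstable}
For $n\geq5$, the sphere $(S^n,g_s)$ is Yang--Mills unstable in each of these cases:
\begin{enumerate}
\item $q=1$ and $s<n-3$.
\item $q=3$, $n=4k+3$, and the $s_v$ are equal, with $s<2$ or $s\leq4\sqrt k-6$.
\item $q=3$ and all $s_v\in[4/5,2]$, unless $n=7$ and $s_1=s_2=s_3=2$.
\item $q=7$ and $s$ is arbitrary.
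\end{enumerate}
\end{theorem}
\begin{proof}
We verify \eqref{eq:Criterion}. In the first three cases we use Proposition \ref{prop:Linear} with $\alpha=1$.

(1) Take $\beta=2-\epsilon$, with $\epsilon=\min\{1,s\}$, and $q'=1$. Then $m_1=s-\epsilon\geq0$ and
$$c_H=4(s-n+3)<0,\qquad c_1=-2(3-\epsilon)(\ell-4+\epsilon)-\frac{2(\ell-1)\epsilon m_1}s<0 .$$

(2) Here $\ell=4k$ and $c_H=-4(\ell+2-3s)$. If $s<2$, then $c_H<0$. We take $\beta=2-s\in(0,2)$, so that $m_v=r_v=d_{uv}=0$ and
$$c_v=-2(1+\beta)(\ell-2+\beta)<0,\qquad c_{uv}=-4\beta(\ell-\beta)<0 .$$
If $s\leq2\sqrt\ell-6$, we take $\beta=2$ and $q'=3$. Then $m_v=s$, $r_v=0$ and
$$c_v=8s-6\ell,\qquad c_{uv}=-8(\ell-2),\qquad d_{uv}^2=32\ell s^2 .$$
Since $\ell+2-3s\geq\ell-6\sqrt\ell+20>0$, we have $c_H<0$. It follows that $s<\ell/2$, and so $c_v<0$. Finally,
\begin{align*}
\tfrac1{32}\big(4c_Hc_{uv}-d_{uv}^2\big)&\geq4(\ell-2)(\ell-6\sqrt\ell+20)-\ell(2\sqrt\ell-6)^2\\
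&=36\ell+48\sqrt\ell-160>0 .
\end{align*}

(3) We may assume that $s_1$ is the smallest of the $s_v$. Suppose first that $s_1<2$, and take $\beta=2-s_1\in(0,6/5]$. Then $m_v=s_v-s_1\in[0,\beta]$ and $m_1=0$, so we may take $q'=2$. We also have $s_u-s_v\leq\beta$ and $\beta/s_v\leq3/2$, which give $r_v\leq6\beta^2$. Using $\ell\geq4$, we obtain
\begin{align*}
c_H&=4(s_1+s_2+s_3-\ell-2)\leq-4\beta,\\
c_v&\leq-2(1+\beta)(2+\beta)+4\beta+6\beta^2=4\beta^2-2\beta-4 .
\end{align*}
The last expression is convex in $\beta$ and negative at $0$ and $6/5$, so $c_v<0$.

The last term of $c_{uv}$ cancels the terms of $r_u+r_v$ which involve $s_u-s_v$. Denoting the third index by $w$, we are left with
$$c_{uv}\leq-4\beta(\ell-\beta)+2\beta^2\Big(\frac{s_w-s_u}{s_u}+\frac{s_w-s_v}{s_v}\Big)\leq-4\beta\ell+10\beta^2<0 .$$
The only $d_{uv}$ which can be non-zero is $d_{23}$. For this pair $w=1$, so the bracket above is non-positive and $c_{23}\leq-4\beta(\ell-\beta)\leq-2\beta\ell$. As $\nu_v^2=m_v(1-s_1/s_v)\leq\beta^2/2$, we conclude that
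$$d_{23}^2\leq8\ell\beta^4<32\ell\beta^2\leq4c_Hc_{23}.$$

It remains to treat $s_1=s_2=s_3=2$ with $\ell\geq8$. Here $m_v=\beta$, and as $\beta\to0^+$,
$$c_H=-4(\ell-4),\quad c_v=-2(\ell-2)+O(\beta),\quad c_{uv}=-8\ell\beta+O(\beta^2),\quad d_{uv}=O(\beta^2).$$
So \eqref{eq:Criterion} holds for small $\beta>0$.

(4) Now $\ell=8$ and $q'=7$. Proposition \ref{prop:Linear} gives
$$(c_H,c_v,c_{uv},d_{uv})=\begin{cases}(7s-18,\ 6s-24,\ -28,\ 4s)&\text{for }(\alpha,\beta)=(\tfrac12,1),\\[2pt]
\big(0,\ -10+\tfrac{26}s,\ -12+\tfrac{32}s,\ \tfrac{16}s\big)&\text{for }(\alpha,\beta)=(0,1).\end{cases}$$
If $s\leq4$, we add $s^2/40$ times the inequality of Proposition \ref{prop:Base} to the first of these. The result has
\begin{gather*}
c_H=-\tfrac85s^2+7s-18<-10,\qquad c_v=-\tfrac65s^2+\tfrac{43}5s-24<0,\\
c_{uv}=-28+\tfrac{16}5s<-15,\qquad d_{uv}=\tfrac{28}5s<23,
\end{gather*}
and $23^2<4\cdot10\cdot15$. If $s\geq4$, we add $1/20$ times the same inequality to the second. The result has
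$$c_H=-\tfrac{16}5,\quad c_v=-\tfrac{62}5+\tfrac{156}{5s}<0,\quad c_{uv}=-12+\tfrac{192}{5s}\leq-\tfrac{12}5,\quad d_{uv}=\tfrac{96}{5s}\leq\tfrac{24}5,$$
and $24^2<4\cdot16\cdot12$.
\end{proof}

\begin{remark}
All our estimates were pointwise estimates on the integrand of \eqref{eq:Inner}, which depends continuously on the $2$-jet of the metric. Thus each metric in Theorem \ref{thm:Unstable} has a $C^2$-neighbourhood of Yang--Mills unstable metrics.
\end{remark}

\section{Explicit stable connections}\label{sec:Stable}

Throughout this section $q=1$ or $q=3$, and we write $\ell=2m$. For a connection $A$ we put $D_v=\iota_{\xi_v}d_A+d_A\iota_{\xi_v}$, and we denote the horizontal part of $d_A$ by $d_H$. The symbol $\|\cdot\|$ stands for the $L^2$ norm of the round metric.

We call $A$ \emph{basic} if it is isomorphic to a connection pulled back from $B$. In that case $D_v$ generates a $2\pi$-periodic flow on forms with values in the adjoint bundle. This flow commutes with $d_H$, and on horizontal forms it is isometric and commutes with $I_v$.

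\subsection{A Chern--Weil estimate}

Let $\Theta_u$ be the symmetric endomorphism of horizontal $2$-forms defined by
$$\theta\wedge\theta'\wedge\frac{\omega_u^{m-2}}{(m-2)!}=\langle\Theta_u\theta,\theta'\rangle\frac{\omega_u^m}{m!}.$$
With types taken relative to $I_u$, it equals $m-1$ on $\omega_u$, $-1$ on primitive $(1,1)$-forms and $+1$ on forms of type $(2,0)+(0,2)$. The last class contains $\omega_v$ for $v\neq u$.

The next lemma is the second order part of the usual Chern--Weil argument, which goes back to \cite{MCS,GP} in the quaternionic case. The error term comes from the fibres.

\begin{lemma}\label{lem:CW}
Let $A$ be basic and let $b$ be a horizontal $1$-form with values in the adjoint bundle. Then, for each $u$,
$$\Big|\int\langle\Theta_ud_Hb,d_Hb\rangle+\langle\Theta_uF,[b\wedge b]\rangle\Big|\leq(\ell-2)\|D_ub\|^2+2\sum_{v\neq u}\|D_vb\|^2 .$$
\end{lemma}
\begin{proof}
Let $\upsilon=\eta_1\wedge\dots\wedge\eta_q$ and $\Psi_u=\omega_u^{m-2}\wedge\upsilon/(m-2)!$. By \eqref{eq:Structure} we have $d\omega_u\wedge\upsilon=0$, and so
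\begin{equation}\label{eq:dPsi}
d\Psi_u=\frac2{(m-2)!}\sum_v\omega_u^{m-2}\wedge\omega_v\wedge\iota_{\xi_v}\upsilon .
\end{equation}
Since $d\langle b\wedge d_Ab\rangle=\langle d_Ab\wedge d_Ab\rangle+\langle F\wedge[b\wedge b]\rangle$, Stokes' theorem shows that the integral in the statement equals $\int\langle b\wedge d_Ab\rangle\wedge d\Psi_u$. Now $d_Ab=d_Hb+\sum_v\eta_v\wedge D_vb$, and for degree reasons $d_Hb$ does not contribute. The integral is therefore
$$-2(m-1)J_u-2\sum_{v\neq u}J_v,\qquad\text{where }J_v=\int\langle b,(D_vb)\circ I_v\rangle .$$
Let $\bar b$ be the average of $b$ under the flow of $D_v$. Replacing $b$ by $b-\bar b$ does not change $J_v$, and $\|b-\bar b\|\leq\|D_vb\|$ by Wirtinger's inequality. Hence $|J_v|\leq\|D_vb\|^2$.
\end{proof}

Besides basic connections, we shall consider the following ones when $q=3$. Let $T_v$ be an orthonormal basis of $\mathfrak{su}(2)$ with $[T_u,T_v]=-2\sum_w\epsilon_{uvw}T_w$. For $\tau\in\mathbb{R}$, define a connection on the trivial $\SU(2)$-bundle by
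\begin{equation}\label{eq:Atau}
A_\tau=\tau\sum_v\eta_v\otimes T_v,\qquad F_{A_\tau}=2\tau\sum\big(\omega_u+(1-\tau)\eta_v\wedge\eta_w\big)\otimes T_u,
\end{equation}
where the second sum is over cyclic permutations. This is the ansatz of \cite{CO} with constant coefficient. The connection $A_1$ has horizontal curvature, and it is basic because the fibres are simply connected. For $A_\tau$, the operator $d_H$ does not depend on $\tau$, and on horizontal forms $D_v=\mathcal{L}_{\xi_v}+\tau\ad T_v$. So $D_v$ is again skew-adjoint and commutes with $d_H$.

\begin{lemma}\label{lem:Split}
Let $A$ be a Yang--Mills connection on $(S^n,g_s)$ which is basic or of the form $A_\tau$. To prove that $A$ is stable, it suffices to consider $a=b+\phi$, with $b$ horizontal and $\phi=\sum_v\phi_v\eta_v$ satisfying
\begin{equation}\label{eq:Gauge}
\sum_vs_vD_v\phi_v=0 .
\end{equation}
For such $a$, and with $\rho=2\sum_v\phi_v\omega_v$,
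\begin{equation}\label{eq:Split}
Q(a)=\|d_Hb+\rho\|^2+\int\langle F,[b\wedge b]\rangle+\sum_vs_v\big(\|D_vb\|^2+\|d_H\phi_v\|^2\big)+Q_V(\phi),
\end{equation}
where $Q_V(\phi)$ is the expression \eqref{eq:Q} for the restrictions of $A$, $\phi$ and $g_s$ to the fibres, integrated over $S^n$.
\end{lemma}
\begin{proof}
Adding $d_A\zeta$ to $a$ achieves \eqref{eq:Gauge} provided that $\sum s_vD_v^2\zeta=-\sum s_vD_v\phi_v$. On each fibre this is an elliptic equation, and its right hand side is orthogonal to the kernel, which consists of the parallel sections. The dimension of the kernel is the same for all fibres, so there is a smooth solution.

By \eqref{eq:Structure}, the horizontal part of $d_Aa$ is $d_Hb+\rho$ and its mixed part is $\sum_v\eta_v\wedge(D_vb-d_H\phi_v)$. The curvature has no mixed part. This gives \eqref{eq:Split}, because
$$\sum_vs_v\int\langle D_vb,d_H\phi_v\rangle=-\int\Big\langle b,d_H\sum_vs_vD_v\phi_v\Big\rangle=0 .\qedhere$$
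\end{proof}

\subsection{Transverse instantons}

A \emph{transverse instanton} is a basic connection whose curvature is primitive of type $(1,1)$ for each $I_v$.

\begin{example}\label{ex:Instantons}
Non-flat transverse instantons exist for all the fibrations under consideration. For $q=1$, the Fubini--Study metric is K\"ahler--Einstein, so we may pull back the ${\rm PU}(m)$-connection that it induces on $\mathbb{CP}^m$. For $q=3$, we may take the canonical connection on $\Sp(k+1)\to S^{4k+3}$. It is pulled back from $\mathbb{HP}^k$, and its curvature forms lie in $\mathfrak{sp}(k)\subset\Lambda^2H$, see \cite{MCS}.

When $\ell=4$, the transverse instantons are the pullbacks of anti-self-dual connections on $\mathbb{CP}^2$ or $S^4$, oriented by $\omega_v^2$. With gauge group $\SU(2)$, these exist for arbitrarily large second Chern number \cite{AHS,DK}, and their energy is proportional to it.
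\end{example}

\begin{theorem}\label{thm:Instantons}
A transverse instanton is Yang--Mills for every $g_s$. It is stable if $q=1$ and $s\geq n-3$, or if $q=3$, all $s_v\geq2$ and $s_1+s_2+s_3\geq n-1$.
\end{theorem}
\begin{proof}
We have $\Theta_uF=-F$. For any $a$, the Bianchi identity gives
$$\int\langle F,d_Aa\rangle=-\int\langle F\wedge d_Aa\rangle\wedge\Psi_1=-\int\langle F\wedge a\rangle\wedge d\Psi_1 .$$
This vanishes by \eqref{eq:dPsi}, because $F$ is orthogonal to each $\omega_v$. As $F$ is horizontal, the left hand side is the same for all $g_s$, so $A$ is Yang--Mills.

The hypotheses allow us to choose $t_v\geq0$ with $\sum_vt_v=1$ and $2+(\ell-4)t_v\leq s_v$. Averaging Lemma \ref{lem:CW} with these weights gives
$$\int\langle F,[b\wedge b]\rangle\geq\sum_ut_u\int\langle\Theta_ud_Hb,d_Hb\rangle-\sum_vs_v\|D_vb\|^2 .$$
The connection is flat on the fibres, so $Q_V\geq0$. By \eqref{eq:Split},
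$$Q(a)\geq\sum_ut_u\int|d_Hb+\rho|^2+\langle\Theta_ud_Hb,d_Hb\rangle .$$
Let $\theta_u$ be the primitive $(1,1)$ part of $d_Hb$ with respect to $I_u$. The second term of the integrand is at least $-|\theta_u|^2$. The first is at least $|\theta_u|^2$, since $\rho$ has no such part. Hence $Q(a)\geq0$.
\end{proof}

\subsection{A homogeneous $\SU(2)$-connection}

Now let $q=3$ and $n=4k+3$, and suppose that the $s_v$ are equal. By \eqref{eq:Atau},
$$|F_{A_\tau}|^2_{g_s}=12\tau^2\big(2k+s^2(1-\tau)^2\big).$$
The non-zero critical points of this function are the solutions of
\begin{equation}\label{eq:tau}
s^2(1-\tau)(2\tau-1)=2k .
\end{equation}
The corresponding connections are Yang--Mills. Indeed, $d_{A_\tau}^*F_{A_\tau}$ is invariant under $\Sp(k+1)\times\Sp(1)$, where the second factor also rotates the $T_v$. It is therefore a constant multiple of $\sum_v\eta_v\otimes T_v$, and \eqref{eq:tau} says that the constant is zero.

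Equation \eqref{eq:tau} has real solutions exactly when $s\geq4\sqrt k$, and the larger one then lies in $[3/4,1)$. For comparison, when $k=1$ and $s=5$ the smaller solution $\tau=3/5$ gives the $\G_2$-instanton $a_\infty$ of \cite{CO}.

\begin{theorem}\label{thm:Atau}
Suppose that $s\geq\max\{4\sqrt k,32/3\}$, and let $\tau$ be the larger solution of \eqref{eq:tau}. Then $A_\tau$ is a non-flat stable Yang--Mills connection on $(S^{4k+3},g_s)$.
\end{theorem}
\begin{proof}
Put $\epsilon=1-\tau\in(0,1/4]$, so that $2k=s^2\epsilon(1-2\epsilon)$. Let $a=b+\phi$ be as in Lemma \ref{lem:Split}. We first eliminate $b$ from \eqref{eq:Split}, and then estimate the terms in $\phi$.

Denote by $F_1$ and $D_v^1$ the curvature and operators of the basic connection $A_1$. The horizontal part of $F_{A_\tau}$ is $\tau F_1$. The operator $\Theta_1+\Theta_2+\Theta_3$ equals $2k+1$ on the span of the $\omega_v$, where $F_1$ lies, and is at most $3$ on its orthogonal complement. Summing Lemma \ref{lem:CW} over $u$ and dividing by $2k+1$, we get
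$$\int\langle F_1,[b\wedge b]\rangle\geq-\|d_Hb\|^2-2\sum_v\|D^1_vb\|^2 .$$
We have $D_v=D_v^1-\epsilon\ad T_v$, where the two terms commute. The first has spectrum in $i\mathbb{Z}$ and the second has norm at most $1/2$. Thus $\|D_vb\|\geq\frac12\|D^1_vb\|$. As $s\geq8$, Equation \eqref{eq:Split} gives
\begin{equation}\label{eq:Step1}
Q(a)\geq\|d_Hb+\rho\|^2-\tau\|d_Hb\|^2+s\sum_v\|d_H\phi_v\|^2+Q_V(\phi).
\end{equation}

Write $\phi=\phi^0+\phi^1$, where $\phi^0_v\in\mathfrak{su}(2)$ is the mean value of $\phi_v$ over $S^n$, and split $\rho=\rho^0+\rho^1$ accordingly. In the frames $\xi_v$ and $T_v$, both $Q_V$ and \eqref{eq:Gauge} have constant coefficients. Hence $Q_V(\phi)=Q_V(\phi^0)+Q_V(\phi^1)$, and each summand satisfies \eqref{eq:Gauge}.

For degree reasons $b\wedge d(\omega_v^{m-1}\wedge\upsilon)=0$, so Stokes' theorem shows that $d_Hb$ is $L^2$-orthogonal to $\rho^0$. Completing the square, and using $|\rho|^2=8k|\phi|^2$, we obtain
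$$\|d_Hb+\rho\|^2-\tau\|d_Hb\|^2\geq8k\|\phi^0\|^2-\frac{8k\tau}\epsilon\|\phi^1\|^2 .$$
On spherical harmonics of degree $j$, the Laplacian equals $j(j+4k+2)$ and $-\sum_v\xi_v\xi_v$ is at most $j(j+2)$. Their difference is at least $4kj$, so $\sum_v\|d_H\phi_v\|^2\geq4k\|\phi^1\|^2$. Now \eqref{eq:Step1} becomes
\begin{equation}\label{eq:Step2}
Q(a)\geq8k\|\phi^0\|^2+Q_V(\phi^0)+\Big(4ks-\frac{8k\tau}\epsilon\Big)\|\phi^1\|^2+Q_V(\phi^1).
\end{equation}

To estimate $Q_V$, define $(C\phi)_1=[T_2,\phi_3]-[T_3,\phi_2]$ and $(\curl_\tau\phi)_1=D_2\phi_3-D_3\phi_2+2\phi_1$, and cyclically. Regarding $\phi$ as the $3\times3$ matrix $\langle\phi_v,T_w\rangle$, we have $C\phi=2(\phi^t-(\operatorname{tr}\phi)\,{\rm Id})$. So $C$ equals $-4$ on the identity, $-2$ on skew matrices and $2$ on traceless symmetric ones. Moreover $\curl_\tau=\curl_1-\epsilon C$, and
\begin{equation}\label{eq:QV}
s^{-2}Q_V(\phi)=\|\curl_\tau\phi\|^2+2\tau\epsilon\int\langle C\phi,\phi\rangle\geq\|\curl_\tau\phi\|^2-8\tau\epsilon\|\phi\|^2 .
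\end{equation}

For the constant matrix $\phi^0$, condition \eqref{eq:Gauge} reads $\sum_v[T_v,\phi^0_v]=0$, which says that $\phi^0$ is symmetric. As $\curl_\tau\phi^0=(2+\tau C)\phi^0$, we get $|\curl_\tau\phi^0|\geq2(1-2\epsilon)|\phi^0|$. Therefore
\begin{align*}
8k\|\phi^0\|^2+Q_V(\phi^0)&\geq s^2\big(4\epsilon(1-2\epsilon)+4(1-2\epsilon)^2-8\tau\epsilon\big)\|\phi^0\|^2\\
&=4s^2(1-\epsilon)(1-4\epsilon)\|\phi^0\|^2\geq0 .
\end{align*}

For $\phi^1$ we use the Hodge decomposition $\phi^1=\phi_e+\phi_c$ into exact and coexact parts on each fibre, with respect to the trivial connection $A_1|_{S^3}$. On the unit $3$-sphere, the first eigenvalue is $3$ on exact $1$-forms and $4$ on coexact ones. By \eqref{eq:Gauge} we have $\sum_vD^1_v\phi^1_v=\epsilon\sum_v[T_v,\phi^1_v]$. Since $|\sum_v[T_v,\phi^1_v]|^2\leq8|\phi^1|^2$, it follows that $\|\phi_e\|^2\leq\frac83\epsilon^2\|\phi^1\|^2$. Consequently
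$$\|\curl_\tau\phi^1\|\geq2\|\phi_c\|-4\epsilon\|\phi^1\|\geq\Big(2\sqrt{1-\tfrac83\epsilon^2}-4\epsilon\Big)\|\phi^1\| .$$
The bracket is positive, and its square is at least $4(1-2\epsilon)^2-\frac{32}3\epsilon^2$. By \eqref{eq:QV}, the last two terms of \eqref{eq:Step2} are then at least $\|\phi^1\|^2$ times
$$4ks-\frac{8k\tau}\epsilon+s^2\Big(4(1-2\epsilon)^2-\tfrac{32}3\epsilon^2-8\tau\epsilon\Big)=s^2\epsilon\Big(2s(1-2\epsilon)-12+\tfrac{16}3\epsilon\Big).$$
The last bracket decreases in $\epsilon$, and equals $s-32/3\geq0$ at $\epsilon=1/4$. Hence $Q(a)\geq0$.
\end{proof}

\begin{corollary}
If $s\geq4\sqrt k$, then $(S^{4k+3},g_s)$ carries a non-flat stable Yang--Mills connection.
\end{corollary}
\begin{proof}
For $k\geq8$ we have $4\sqrt k>32/3$, and Theorem \ref{thm:Atau} applies. For $1\leq k\leq7$ we have $12\sqrt k\geq4k+2$, and we use Theorem \ref{thm:Instantons} and Example \ref{ex:Instantons}.
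\end{proof}

Together with Theorem \ref{thm:Instantons} and Example \ref{ex:Instantons}, this proves the second theorem stated in the outline.

\section{Pinched metrics and Einstein metrics}

We can now prove the Main Theorem. The round sphere is covered by Simons' theorem, so we may assume that $g=g_s$.

\subsection{Pinching}

Suppose that $g_s$ is $1/5$-pinched. Lemma \ref{lem:Curvature} of the Appendix shows that all $s_v\in[4/5,2]$. By parts (1), (3) and (4) of Theorem \ref{thm:Unstable}, the metric is then Yang--Mills unstable unless
$$(n,q,s)=(5,1,2)\qquad\text{or}\qquad(n,q,s)=(7,3,2).$$
By the same lemma, these two metrics are the distance spheres in part (b), and their pinching is exactly $1/5$. By Theorem \ref{thm:Instantons}, all the $\SU(2)$-connections of Example \ref{ex:Instantons} are stable for them. This proves part (b) and the first assertion of part (a).

A closed simply connected manifold which is $\delta$-pinched with $\delta>1/4$ is diffeomorphic to a sphere \cite{BS}. This gives the second assertion of part (a).

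\subsection{Einstein metrics}

The metric of Bourguignon and Karcher is Yang--Mills unstable by part (4) of Theorem \ref{thm:Unstable}. Jensen's metrics have $s=2k+3\geq2$ and $3s\geq4k+2$. They therefore carry non-flat stable Yang--Mills connections, by Theorem \ref{thm:Instantons} and Example \ref{ex:Instantons}. This proves part (c). \qed

\appendix

\section{Explicit formulas for the curvature}

The following facts are well known, and much more precise information is contained in \cite{VZ}. We include the short proof.

\begin{lemma}\label{lem:Curvature}
If $g_s$ is $1/5$-pinched, then all $s_v\in[4/5,2]$. If $q=1$ or $q=3$ and all $s_v=2$, then $g_s$ is a multiple of the metric of the distance sphere of radius $\pi/4$ in complex or quaternionic projective space, and its pinching is exactly $1/5$.
\end{lemma}
\begin{proof}
For $g_s$, the map $\pi$ is still a Riemannian submersion with totally geodesic fibres. Let $h$ be a horizontal unit vector. The plane spanned by $h$ and $I_vh$ projects to a plane of curvature $4$, and O'Neill's formulas give
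$$K(h,\xi_v)=\frac1{s_v},\qquad K(h,I_vh)=4-\frac3{s_v}.$$
The ratio of these is $4s_v-3$. If the metric is $1/5$-pinched, then this ratio lies in $[1/5,5]$, which is the first claim. For $s_v=2$ the ratio is $5$, so the pinching is at most $1/5$.

In a projective space with curvatures in $[1,4]$, the distance sphere of radius $r$ has metric $\sin^2(r)\,g_s$, with $s=1/\cos^2r$. Its shape operator is $\cot r$ on horizontal vectors and $2\cot2r$ on vertical ones. For $r=\pi/4$ we get $s=2$, and the shape operator is the horizontal projection. By the Gauss equation, each sectional curvature exceeds the ambient one by a number in $[0,1]$. All of them therefore lie in $[1,5]$.
\end{proof}

\end{document}
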